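# A short proof of the Learn–Compute–Steer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yorulmaz and Başar proved that a mediator who does not know the players' utilities, and sees only realized trajectories, can steer no-regret learners to her optimal extensive-form correlated equilibrium. The directness and optimality gaps are $\widetilde O(T^{-1/4})$ and the average payments are $\widetilde O(T^{-1/8})$. We give a short, self-contained proof for the same algorithm, hypotheses and rates. The main step is a deterministic inequality about a single pure strategy profile. It also shows that the largest payment need not grow with $T$. As a by-product, a simpler mediator makes all three quantities $\widetilde O(T^{-1/4})$.

## 1. Introduction

**Known results.** Zhang et al. [2] introduced the problem of steering no-regret learners with vanishing payments, building on Monderer and Tennenholtz [3]. For known utilities they obtained the overall rate $T^{-1/4}$ under full feedback. Under trajectory feedback they obtained $T^{-1/8}$, with individual payments as large as $T^{1/8}$, and showed that no game-independent payment bound suffices. They left online steering under trajectory feedback open. Zhang, Lin, Chen and Sandholm [4] handled unknown utilities in normal-form games.

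Yorulmaz and Başar [1, Theorem 4.5] solved the online problem for extensive-form correlated equilibria (EFCE) with unknown utilities, assuming no regret within each mediator-provided context. Theirs is the only proof I know. It passes through eighteen auxiliary statements (3.11–3.15, 4.3, 4.4, D.1–D.4 and E.1–E.7).

**What is new.** We prove their theorem from two lemmas and routine summation.

1. *Steering becomes a deterministic inequality.* In [1], each player's disobedience probability is bounded up to the probability of an exceptional event. That probability is in turn bounded using the disobedience probabilities. Closing this loop requires $\alpha P\ge 8n$, where $\alpha\to0$ is the obedience bonus, $P$ is the largest steering payment and $n$ is the number of players. We sum over the players before taking any expectation. This gives an inequality with no error term, valid for every pure profile once $P\ge 2n+1$ (Lemma 1). The exceptional-event estimate, the comparison of actual and unilateral disobedience, and the loop all disappear.

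2. *A learning test needs one regret calculation.* The analysis in [1] counts each opponent's deviations and then applies a mistake bound twice, using four preliminary lemmas and $n+2$ concentration events. We place one random variable between the two sides of a weighted sum of the regret inequalities (Lemma 2). Two concentration events suffice.

3. *The conclusion is stronger.* The theorem also holds with the constant $P=2n+1$. In Section 6, which the main proof does not need, the same lemmas give the rate $\widetilde O(T^{-1/4})$ for payments and both gaps together. This improves the trajectory-feedback rate of [2] even for known utilities.

**Credit.** The algorithm is that of [1], with the steering payments of [2] and the Lagrangian of [5]. The counterfactual plays that we compare also appear in [1], and the routine parts of the proof follow its outline. Proving an inequality for the sum of unilateral gains at each pure profile, and averaging afterwards, is the pattern of Roughgarden's smoothness arguments [6].

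**Tools.** Besides Kuhn's and Nash's theorems and linear programming duality, we use two textbook facts [7].

- *Azuma–Hoeffding.* If $Y_1,\dots,Y_N$ are adapted and each lies in an interval of length $R$, then $\sum_t(Y_t-\mathbb E_tY_t)\le R\sqrt{(N/2)\log(1/\zeta)}$ with probability at least $1-\zeta$. Here $\mathbb E_t$ conditions on the past.
- *Exponential weights.* On a fixed finite set, with arbitrary rewards in a fixed bounded interval, anytime exponential weights has regret $O(\sqrt t)$ at every time $t$.

## 2. The theorem

This section restates the model and the algorithm of [1].

### 2.1 Model

A finite $n$-player extensive-form game with perfect recall is played for $T$ rounds. The players' utilities $u_1,\dots,u_n$ and the mediator's utility $u_0$ map terminal histories, or *plays*, to $[0,1]$. The mediator knows the game form, the chance probabilities and $u_0$. In round $t$ she observes the play $z_t$ and pays each player $i$ an amount $q_i\ge0$. Put $w_i=u_i+q_i$. Let $S$ be the set of pure profiles, and let $U_j(s)$ be the expectation of $u_j$ under $s\in S$.

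In a *learning round* the mediator gives no advice. In a *steering round* she draws $s\in S$ from a law $\nu_t$ and privately recommends $s_i(I)$ whenever player $i$ reaches an information set $I$, until he first disobeys. A pure strategy is then a rule for responding to recommendations. The obedient rule is $d_i$.

By perfect recall, a rule $\tau$ and the plan $s_i$ determine a pure strategy $s_i'$ of the original game. Define a matrix with rows indexed by $S$ by
$$A_{s,(i,\tau)}=U_i(s_i',s_{-i})-U_i(s),$$
and give it one additional zero column. For a law $\mu$ on $S$, let $\operatorname{gap}(\mu)\ge0$ be the largest entry of $\mu^\top A$. The EFCEs are the laws with gap zero. They exist, since every Nash equilibrium gives one. With $c=(U_0(s))_{s\in S}$, the optimal value is
$$u^*=\max\{c^\top\mu:\ \mu\text{ a law on }S,\ \mu^\top A\le0\}.$$

By Kuhn's theorem, we may generate each round from independent draws: a move at every chance node (together called $\omega$), a pure strategy $\sigma_j$ from each player's mixed strategy, and, when steering, $s$. We write $\mathbb E_t$ for expectation over these draws, given the past and everyone's choices for round $t$. An expression such as $w_j(\tau,\sigma_{-j})$ is the payoff in the play obtained by replacing $\sigma_j$ with $\tau$ and keeping all other draws.

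Learning rounds are grouped into *tests*. Each test has its own context, and all steering rounds share one further context. The hypothesis is that regret is small within each context. That is, for every player $j$, every pure strategy $\tau$ and every test of length $N$,
$$\sum_{t\in\text{test}}\bigl(\mathbb E_t\,w_j(\tau,\sigma_{-j})-w_j(\sigma)\bigr)\le C_j\sqrt N. \tag{R1}$$
On the set $\mathcal T$ of steering rounds, where payments are at most $P$, every rule $\tau$ satisfies
$$\sum_{t\in\mathcal T}\mathbb E_t\bigl[w_j(\tau,\sigma_{-j})-w_j(\sigma)\bigr]\le (P+1)C_j^{\rm st}\sqrt{|\mathcal T|}. \tag{R2}$$

### 2.2 Algorithm

Fix $B\ge2$, an initial accuracy $\varepsilon_0\in(0,\frac12)$ and a confidence parameter $\delta\in(0,1)$.

**Queries.** A query $(s,i,I,a)$ consists of a profile $s$, a player $i$, an information set $I$ of $i$ that $s$ reaches with probability $r>0$, and an action $a$ at $I$. There are $J$ queries, each with a fixed known bound $\rho\in(0,r]$. Let $s^b$ be $s$ with its action at $I$ changed to $b$. The *threshold* of the query is
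$$\theta=\theta(a)=\frac{\max_bU_i(s^b)-U_i(s^a)}{r}\in[0,1].$$

**Tests.** A test of a query has a margin $\gamma>0$, a price $\Delta\in[0,1-\gamma]$ and a confidence $\zeta\in(0,1)$. A player *strays* if, along the play, he departs from $s$ at an information set other than $I$. The play is *clean* if nobody strays. The payments are as follows.

- A player who strays gets $0$.
- A player $j\ne i$ who does not stray gets $B$.
- If $i$ does not stray, he gets $B+1$ when the play is not clean, $B$ when it is clean and he plays $a$ at $I$, and $B-\Delta$ otherwise.

Put $k=4/(B-1)$, $\ell=\sqrt{2\log(4n/\zeta)}$ and
$$H=C_i+k\sum_{j\ne i}C_j+\bigl(k(B+1)(n-1)+4\bigr)\ell,\qquad N=\Bigl\lceil\Bigl(\frac{16H}{\rho\gamma}\Bigr)^2\Bigr\rceil,\qquad \beta=\frac{2H}{\rho\sqrt N}\le\frac\gamma8 .$$
The coefficient of $\ell$ in $H$ is at least $4n$.

The test lasts $N$ rounds. Let $V$ be the number of clean plays that visit $I$. If $V>0$ and $a$ is chosen in at least $3V/4$ of them, the test *reports* "$\theta\le\Delta+\beta$". If $V>0$ and $a$ is chosen in at most $V/4$ of them, it reports "$\theta\ge\Delta-\beta$". Otherwise it makes no report.

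**Runs.** A run with accuracy $\varepsilon<\frac12$ uses $K=\lceil\log_{32/25}(1/(2\varepsilon))\rceil$ and $\zeta=\delta\varepsilon/(6JK)$. For each query it starts with the bracket $[0,1]$ and repeats the following step while the bracket $[x,x']$ is wider than $2\varepsilon$.

> Put $\gamma=(x'-x)/4$, test the prices $x+\gamma$ and $x'-\gamma$, and intersect the bracket with the reports. If there is no report, or the intersection is empty, keep the middle half of the bracket instead.

The run then estimates $A$. Let $m\ge1$ bound each player's number of information sets. Changing $s_i$ into $s_i'$ one information set at a time writes an entry of $A$ as a sum of at most $m$ terms. A change from $b$ to $a$ at $I$ contributes $0$ if the current profile does not reach $I$, and contributes $r(\theta(b)-\theta(a))$, computed at that profile, otherwise. Replacing thresholds by bracket midpoints and clipping the sum to $[-1,1]$ gives the output $\widehat A$. If every bracket contains its threshold, then in the entrywise maximum norm
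$$\|\widehat A-A\|\le2m\varepsilon. \tag{1}$$

**Main loop.** Set $\alpha=T^{-1/8}$, $\lambda=T^{1/8}$ and $P=8nT^{1/8}$.

- *Learn.* Round $t$ is a learning round if $J>0$ and $\lfloor t^{3/4}\rfloor>\lfloor(t-1)^{3/4}\rfloor$. These rounds carry out successive runs with accuracies $\varepsilon_0,\varepsilon_0/2,\dots$. Let $\widehat A_t$ be the last output completed before round $t$, or $0$ if there is none.
- *Compute.* In every round, two copies of exponential weights choose laws $\mu_t$ on the rows and $y_t$ on the columns of $A$. Their reward vectors are $c/\lambda-\widehat A_ty_t$ and $\widehat A_t^\top\mu_t$.
- *Steer.* Every non-learning round is a steering round with $\nu_t=\frac1t\sum_{h\le t}\mu_h$. A player who disobeys gets $0$. A player who obeys gets $\alpha$ if everybody obeys, and $P$ otherwise.

### 2.3 Statement

Let $\pi_t$ be the conditional law of $z_t$. Let $\pi_t^{\rm ref}$ be the law of obedient play in a steering round, and the law of the play of the queried profile $s$ in a learning round. Define
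$$DG=\Bigl\|\frac1T\sum_t(\pi_t-\pi_t^{\rm ref})\Bigr\|_1,\qquad OG=u^*-\frac1T\sum_tu_0(z_t),\qquad \mathrm{Pay}_i=\frac1T\sum_tq_i^{(t)},$$
and put $\Lambda=1+\log\bigl(n\max\{1,J\}(T+1)^2/\delta\bigr)$.

**Theorem 1** (Yorulmaz–Başar)**.** *Assume (R1) and (R2). There is a constant $C$, independent of $T$ and $\delta$, such that with probability at least $1-\delta$,*
$$\max_i\mathrm{Pay}_i\le C\sqrt\Lambda\,T^{-1/8},\qquad DG\le C\sqrt\Lambda\,T^{-1/4},\qquad [OG]_+\le C\sqrt\Lambda\,T^{-1/4}.$$

We prove this for every choice of $P\in[2n+1,\,8nT^{1/8}]$. Constants in $O(\cdot)$ never depend on $t$, $T$, $\delta$ or the current accuracy $\varepsilon$.

## 3. Steering

**Lemma 1.** *Let $0<\alpha\le1$ and $P\ge2n+1$. Fix the recommended profile $s$ and the chance moves $\omega$. For every profile $\sigma$ of pure rules,*
$$\alpha\,\mathbf 1\{\text{someone disobeys under }\sigma\}\le\sum_i\bigl[w_i(d_i,\sigma_{-i})-w_i(\sigma)\bigr]+\sum_i\bigl[u_i(\sigma_i,d_{-i})-u_i(d)\bigr].$$

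*Proof.* We use one observation: if player $i$ obeys throughout a play, then replacing his rule by $d_i$ does not change that play. In particular, if nobody disobeys under $\sigma$, all the plays above coincide and both sides are $0$.

Otherwise, write the right side as $\Sigma_q+\Sigma_u$, where
$$\Sigma_q=\sum_i\bigl[q_i(d_i,\sigma_{-i})-q_i(\sigma)\bigr],\qquad \Sigma_u=\sum_i\bigl[u_i(d_i,\sigma_{-i})+u_i(\sigma_i,d_{-i})-u_i(\sigma)-u_i(d)\bigr].$$
Every term of $\Sigma_q$ is nonnegative: it vanishes if $i$ obeys under $\sigma$, and $q_i(\sigma)=0$ if he does not. Among the players who disobey under $\sigma$, let $j$ be the one whose first disobedience comes last.

*Suppose someone disobeys under $(d_j,\sigma_{-j})$.* Then $j$ is paid $P$ in that play, so $\Sigma_q+\Sigma_u\ge P-2n\ge\alpha$.

*Suppose nobody does.* Then $j$ is paid $\alpha$ in that play, so $\Sigma_q\ge\alpha$. That play agrees with the play of $\sigma$ until $j$ first disobeys. By the choice of $j$, he is therefore the only player who disobeys under $\sigma$. The observation now shows that, for $i\ne j$,

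- $(\sigma_j,d_{-j})$ and $(d_i,\sigma_{-i})$ produce the play of $\sigma$;
- $(d_j,\sigma_{-j})$ and $(\sigma_i,d_{-i})$ produce the play of $d$.

So every term of $\Sigma_u$ is zero. ∎

Let $p_t$ be the conditional probability that someone disobeys in steering round $t$, and put $\bar p=\frac1T\sum_{t\in\mathcal T}p_t$. Take expectations in Lemma 1, sum over $\mathcal T$, and apply (R2) to the rules $d_i$. Since $\sigma_i$ is independent of $s$ and $\omega$, this gives
$$\alpha\bar p\le O\Bigl(\frac P{\sqrt T}\Bigr)+\frac1T\sum_{t\in\mathcal T}\sum_i\mathbb E_t\,(\nu_t^\top A)_{(i,\sigma_i)}. \tag{2}$$

The number $\bar p$ controls all three quantities in the theorem. In a steering round, the actual play differs from the obedient play with probability at most $p_t$, and each expected payment is at most $\alpha+Pp_t$. We bound the $L=T-|\mathcal T|$ learning rounds trivially. Then we apply Azuma–Hoeffding to $-u_0(z_t)$ and to each player's payments, each time with failure probability $\delta/(3n+3)$. With probability at least $1-\delta/3$,
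$$\begin{aligned}
DG&\le2\bar p+2L/T,\\
OG&\le\tfrac1T\textstyle\sum_{t\in\mathcal T}(u^*-c^\top\nu_t)+\bar p+L/T+O(\sqrt{\Lambda/T}),\\
\max_i\mathrm{Pay}_i&\le\alpha+P\bar p+(B+1)L/T+O(P\sqrt{\Lambda/T}).
\end{aligned}\tag{3}$$
Neither (2) nor (3) depends on how the laws $\nu_t$ or the learning rounds are chosen.

## 4. Learning

**Lemma 2.** *Given the history at the start of a test, with probability at least $1-\zeta$ the test makes no false report, and it does make a report if $|\Delta-\theta|\ge\gamma$.*

*Proof.* Put $g=|\Delta-\theta|\le1$. Call an action $b$ at $I$ *wrong* if $\Delta\ge\theta$ and $b\ne a$, or if $\Delta<\theta$ and $b=a$. In round $t$, let

- $D_t$ indicate that the play is not clean;
- $V_t$ indicate that it is clean and visits $I$;
- $M_t$ indicate that it is clean and takes a wrong action at $I$.

Let $D,V,M$ be their sums over the test.

For each action $b$, the payoff $f(b)=w_i(s^b)$ depends only on $\omega$ and lies in $[B-\Delta,B+1]$. Its mean is
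$$F(b)=U_i(s^b)+B-\Delta+r\Delta\,\mathbf 1\{b=a\}.$$
Fix a maximizer $b^*$ of $F$ for the whole test. By the definition of $\theta$, every wrong action $b$ has $F(b)\le F(b^*)-rg$.

In round $t$, put $b_t=\sigma_i(I)$ and
$$Y_t=f(b_t)+gM_t+k\sum_{j\ne i}w_j(s_j,\sigma_{-j}).$$
We claim that
$$Y_t\ge gM_t+\gamma D_t+w_i(\sigma)+k\sum_{j\ne i}w_j(\sigma), \tag{4}$$
$$\mathbb E_tY_t\le\mathbb E_t\Bigl[w_i(s_i^{b^*},\sigma_{-i})+k\sum_{j\ne i}w_j(s_j,\sigma_{-j})\Bigr]. \tag{5}$$

For (4), note that a player $j\ne i$ who switches to $s_j$ gains $0$ if he did not stray, and at least $B-1=4/k$ if he did. If the play is clean, then $w_i(\sigma)=f(b_t)$. If $i$ strays, then $w_i(\sigma)\le1\le f(b_t)-\gamma$. If another player strays, then $w_i(\sigma)\le B+2\le f(b_t)-\gamma+4$, and that player's weighted gain covers the $4$.

For (5), note that $M_t=1$ requires two independent events: $b_t$ is wrong, and $s$ reaches $I$ under $\omega$. Hence
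$$\mathbb E_t[f(b_t)+gM_t]\le\mathbb E_t\bigl[F(b_t)+rg\,\mathbf 1\{b_t\text{ is wrong}\}\bigr]\le F(b^*).$$
Also $f(b^*)\le w_i(s_i^{b^*},\sigma_{-i})$. Indeed, if the latter play is clean then it is the play of $s^{b^*}$, and otherwise $i$ is paid $B+1$. This proves the claim.

Each $Y_t$ lies in an interval of length at most $3+k(n-1)\le4n$. Moreover, $V_t+D_t\in\{0,1\}$ equals $1$ whenever $s$ reaches $I$ under $\omega$, so its conditional mean is at least $\rho$. Two applications of Azuma–Hoeffding show that, with probability at least $1-\zeta$,
$$\sum_t(Y_t-\mathbb E_tY_t)\le2n\ell\sqrt N\qquad\text{and}\qquad V+D\ge\rho N-\ell\sqrt N .$$
The first bound, together with (4), (5) and (R1), gives
$$gM+\gamma D\le\Bigl(C_i+k\sum_{j\ne i}C_j+2n\ell\Bigr)\sqrt N\le(H-\ell)\sqrt N .$$
Since $\gamma\le1$, the second bound now gives $V\ge\rho N-H\sqrt N/\gamma\ge\frac{15}{16}\rho N>0$. Therefore
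$$gM\le H\sqrt N=\tfrac12\beta\rho N\le\tfrac8{15}\beta V .$$
A false report would mean $g>\beta$ and $M\ge3V/4$, which is impossible. If $g\ge\gamma$, then $g\ge8\beta$ and $M\le V/15$, so there is a report. ∎

**Accuracy of the runs.** Each step of a run shrinks the bracket from width $4\gamma$ to at most $3\gamma+\beta\le\frac{25}{32}\cdot4\gamma$, whatever the tests report. So a run has at most $2JK$ tests. The probability that one of them violates the conclusion of Lemma 2 is at most $2JK\zeta=\delta\varepsilon/3$.

Suppose none does. In each step, one of the two prices is at distance at least $\gamma$ from $\theta$. So there is a report, every report is true, and $\theta$ stays in the bracket. Since $\varepsilon_0+\varepsilon_0/2+\dots<1$, every completed run satisfies (1) with probability at least $1-\delta/3$ in total.

**Length of the runs.** A test lasts $O(\gamma^{-2}\log(1/(\delta\varepsilon)))$ rounds. The margins used for one query decrease geometrically and exceed $\varepsilon/2$. A run therefore takes
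$$O\bigl(\varepsilon^{-2}\log(1/(\delta\varepsilon))\bigr) \tag{6}$$
rounds. By another geometric sum, (6) also bounds the length of this run and all earlier runs together.

Let $\varepsilon$ be the accuracy of the first run not completed before round $t$. The learning schedule and (6) give $t^{3/4}=O(\varepsilon^{-2}\log(1/(\delta\varepsilon)))$. Either $\varepsilon\le1/T$ or the logarithm is $O(\Lambda)$. In both cases $\varepsilon=O(\sqrt\Lambda\,t^{-3/8})$. The error of $\widehat A_t$ is at most $4m\varepsilon$ by (1), or at most $1=\varepsilon/\varepsilon_0$ during the first run. So with probability at least $1-\delta/3$,
$$\|\widehat A_t-A\|=O(\sqrt\Lambda\,t^{-3/8})\qquad\text{for all }t\le T. \tag{7}$$
If $J=0$, then $\widehat A_t=A=0$ and (7) is trivial.

## 5. Proof of Theorem 1

By linear programming duality, there is $y^*\ge0$ with $c\le u^*\mathbf 1+Ay^*$. With $\kappa=\|y^*\|_1$, every law $\mu$ therefore satisfies
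$$c^\top\mu\le u^*+\kappa\operatorname{gap}(\mu). \tag{8}$$
We may assume $\lambda\ge2\kappa$. Otherwise $T<(2\kappa)^8$, all three quantities are bounded by a constant, and it suffices to enlarge $C$.

Work on the event that (3) and (7) hold. Let $\mu^*$ be an optimal EFCE and let $y$ be any law on the columns of $A$. Add the regret bounds of the mediator's two algorithms against $\mu^*$ and $y$, as in Freund and Schapire [8]. The terms $\mu_h^\top\widehat A_hy_h$ cancel, leaving
$$\sum_{h\le t}\Bigl[\frac{u^*-c^\top\mu_h}{\lambda}-(\mu^*)^\top\widehat A_hy_h+\mu_h^\top\widehat A_hy\Bigr]\le O(\sqrt t).$$
By (7), replacing each $\widehat A_h$ by $A$ costs $O(\sqrt\Lambda\,t^{5/8})$. Now use $(\mu^*)^\top A\le0$, divide by $t$, and maximize over $y$:
$$\frac{u^*-c^\top\nu_t}{\lambda}+\operatorname{gap}(\nu_t)\le e_t,\qquad\text{where } 0\le e_t=O(\sqrt\Lambda\,t^{-3/8}).$$
Since the gap is nonnegative, $u^*-c^\top\nu_t\le\lambda e_t$. By (8) and $\lambda\ge2\kappa$, we also have $\operatorname{gap}(\nu_t)\le2e_t$. The average of $e_1,\dots,e_T$ is $O(\sqrt\Lambda\,T^{-3/8})$.

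Each expectation in (2) is at most $\operatorname{gap}(\nu_t)$, and $P=O(T^{1/8})$. So $\alpha\bar p=O(\sqrt\Lambda\,T^{-3/8})$. Since $1/\alpha=\lambda=T^{1/8}$, we obtain
$$\bar p=O(\sqrt\Lambda\,T^{-1/4}),\qquad \frac1T\sum_{t\in\mathcal T}(u^*-c^\top\nu_t)\le O(\sqrt\Lambda\,T^{-1/4}).$$
Finally, $L/T\le T^{-1/4}$. Substituting these three bounds into (3) proves the theorem. ∎

The concentration events used above fail with total probability at most $2\delta/3$, and this estimate does not use (R1) or (R2). So the regret hypotheses may themselves fail with probability $\delta/3$, as in [1, Remark 2.4].

## 6. A by-product: better rates with bounded payments

A mediator who is willing to learn first and then solve one linear program needs neither the Lagrangian nor repeated runs. The two lemmas give her better rates.

**Theorem 2.** *Assume (R1) and (R2), and let $\alpha\in[1/T,1]$. There is a mediator with the same information, who never pays a player more than $2n+1$ in a round, such that with probability at least $1-\delta$,*
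$$\max\bigl\{DG,\ [OG]_+,\ \max_i\mathrm{Pay}_i-\alpha\bigr\}\le\frac C\alpha\sqrt{\frac\Lambda T}.$$
*The constant $C$ depends only on the game form, the chance probabilities and the regret constants.*

With $\alpha=T^{-1/4}$, payments and both gaps are $O(\sqrt\Lambda\,T^{-1/4})$. With $\alpha=T^{-1/8}$, payments are as in Theorem 1 and both gaps improve to $O(\sqrt\Lambda\,T^{-3/8})$.

*Proof.* Let $G_{s,(i,\tau)}$ be the probability that rule $\tau$ disobeys when $s$ is recommended and the other players obey. Give $G$ a zero column to match $A$. The mediator knows $G$, and $A$ vanishes wherever $G$ does. Let $g_0$ be the least positive entry of $G$, or $1$ if there is none. Put $\eta=\alpha/(4n)$.

The mediator first makes a single run with $B=2$, $\rho=r$ and $\varepsilon=\eta g_0/(2m)$, stopping if the horizon is reached. By (6),
$$L/T\le\min\{1,\,O(\Lambda/(\alpha^2T))\}=O(\alpha^{-1}\sqrt{\Lambda/T}).$$
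If no rounds remain, (3) finishes the proof. Otherwise she sets $\widehat A$ to zero wherever $G$ is zero. By (1), outside an event of probability at most $\delta/3$, we have $|\widehat A-A|\le\eta G$ entrywise.

She then chooses a law $\nu$ maximizing $c^\top\nu$ subject to $\nu^\top(\widehat A-\eta G)\le0$, or any law if this is infeasible. She steers with $\nu$, $\alpha$ and $P=2n+1$ in all remaining rounds.

When $|\widehat A-A|\le\eta G$, every EFCE is feasible for this program. Hence $c^\top\nu\ge u^*$ and $\nu^\top A\le2\eta\,\nu^\top G$. If nobody disobeys under $\sigma$, then $i$ does not disobey under $(\sigma_i,d_{-i})$, since the two plays coincide. Thus $\mathbb E_t(\nu^\top G)_{(i,\sigma_i)}\le p_t$, and (2) gives
$$\alpha\bar p\le O(T^{-1/2})+2n\eta\,\bar p=O(T^{-1/2})+\tfrac12\alpha\bar p .$$
So $\bar p=O(\alpha^{-1}T^{-1/2})$, and (3) completes the proof. ∎
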